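\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}

\title[Lower bounds for actions of $\Mod(S_g)$ on spheres]{Pontryagin Classes and the Lower Bound $2g-1$ for Actions of $\Mod(S_g)$ on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

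\begin{document}

\begin{abstract}
For every large $g$, we prove the Chen--Lanier conjecture for all actions with vanishing rational Pontryagin classes: if such an action of $\Mod(S_g)$ by homeomorphisms on an $n$-sphere is nontrivial, then $n\geq 2g-1$. This covers every $C^1$ action in which one subsurface of logarithmic genus preserves a probability measure.
\end{abstract}
\maketitle

\section{Introduction}

We write $S_g$ for the closed oriented surface of genus $g$ and $\Mod(S_g)$ for its mapping class group. An action $\rho$ of a group $G$ on $\R^d$ by homeomorphisms defines a topological $\R^d$-bundle $\xi_\rho=EG\times_G\R^d$ over $BG$. We denote its rational Pontryagin classes \cite{KS} by $p_i(\rho)\in H^{4i}(G;\Q)$. An action on the sphere $\Sph^n$ extends radially to $\R^{n+1}$, and we define $\xi_\rho$ and $p_i(\rho)$ using this extension.

This paper concerns the smallest sphere on which $\Mod(S_g)$ can act nontrivially. The representation on $H_1(S_g;\R)$ gives an action on $\Sph^{2g-1}$, and Chen and Lanier \cite[Conjecture 9(1)]{CL} conjectured that for $g\geq3$ no smaller sphere admits one. Wang \cite{Wang} recently blew up this action to a faithful action on the same sphere, so the conjecture would also determine the minimal dimension for faithful actions.

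The analogous sharp bounds were proved for $\mathrm{SAut}(F_r)$ by Bridson and Vogtmann \cite{BV} and for $\Sp(2g,\Z)$ by Zimmermann \cite{Zi}. Both proofs apply Smith theory to elementary abelian subgroups of rank comparable to the dimension, and $\Mod(S_g)$ has no such subgroups. Franks and Handel \cite{FH} proved the bound for linear actions of $\Mod(S_g)$ and excluded smooth actions on $\Sph^2$ for $g\geq 7$. For general actions, Chen and Lanier obtained $n\geq c\,g^{1/11}$ from metacyclic subgroups.

We prove the conjectured bound in every large genus, under a hypothesis on rational cohomology in low degrees.

\begin{theorem}\label{main}
Let $g\geq 10^9$, and let $\rho\colon\Mod(S_g)\to\Homeo(\Sph^n)$ be a nontrivial homomorphism such that $p_i(\rho)=0$ for $1\leq i\leq 20\log g$. Then $n\geq 2g-1$.
\end{theorem}

No regularity is assumed. Both the symplectic action and Wang's action satisfy the hypothesis; see Remark \ref{wang}. So within this class of actions, $2g-1$ is exactly the minimal dimension for nontrivial actions and for faithful actions, as predicted by \cite[Conjecture 1.2]{Wang}. For differentiable actions the hypothesis follows from a dynamical condition on one small subgroup.

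\begin{theorem}\label{smooth}
Let $g\geq10^9$, and let $\Mod(S_g)$ act nontrivially on $\Sph^n$ by homeomorphisms. Suppose that for some subsurface $Y\subset S_g$ with one boundary component and genus at least $130\log g$, the group $\Mod(Y)$ acts by $C^1$ diffeomorphisms and preserves a Borel probability measure. Then $n\geq 2g-1$.

In particular, every action of $\Mod(S_g)$ by volume-preserving $C^1$ diffeomorphisms on a sphere of dimension less than $2g-1$ is trivial.
\end{theorem}

The first statement is sharp, since $\Mod(Y)$ has a fixed point in the symplectic action when $Y$ has genus less than $g$.

Both theorems come from a formula for fixed sets which holds for \emph{every} action, up to a dimension quadratic in $g$. An element $\sigma\in\Mod(S_g)$ of order $3$ is represented by a diffeomorphism of order $3$. Let $h(\sigma)$ be the genus of the quotient, and for $u=1,2$ let $r_u$ be the number of fixed points with rotation angle $2\pi u/3$. One always has $r_1\equiv r_2\pmod 3$. We call $\sigma$ \textit{balanced} if $r_1\equiv r_2\pmod 9$. Dimensions of fixed sets are understood in the sense of mod $3$ Smith theory.

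\begin{theorem}\label{formula}
Let $g\geq10^9$ and $d\leq g^2/10^4$. For every homomorphism $\rho\colon\Mod(S_g)\to\Homeo(\R^d)$ there are integers $A$ and $B$ such that
\[
\codim\Fix(\rho(\sigma))=2A\,(g-h(\sigma))+2B
\]
for all balanced elements $\sigma$ of order $3$. If $p_i(\rho)=0$ for $1\leq i\leq20\log g$, then $B=0$.
\end{theorem}

The formula also gives a sharp result with no hypothesis on characteristic classes.

\begin{theorem}\label{free}
Let $g\geq10^9$ with $g\equiv1\pmod 3$, and let $n+1\leq g^2/10^4$. Then $\Mod(S_g)$ has an action on $\Sph^n$ by homeomorphisms in which every element $\sigma$ of order $3$ with $h(\sigma)=0$ acts without fixed points if and only if $2g$ divides $n+1$.
\end{theorem}

We do not prove the full conjecture. The genus has to be large, and the constant $B$ need not vanish in general. The action on $H_1(S_g;\R)$ has $(A,B)=(1,0)$, whereas the action on Teichm\"uller space has $(A,B)=(0,2g-2)$. What remains in large genus is to exclude actions with $B\neq0$ and $d<2g$.

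Our strategy is to study all elements of order $3$ at once. Their conjugacy classes are the lattice points of a triangle, and the codimension of the fixed set is a bounded function on this triangle. The proof has three steps. First, the Madsen--Weiss theorem lets us replace $B\Mod(S_g)$, in a range of dimensions, by an infinite loop space. There we can add actions on surfaces, and this produces maps from skeleta of $B(\Z/3)^k$ although $\Mod(S_g)$ need not contain $(\Z/3)^k$. Second, a computation in $K$-theory shows that along these maps a fixed multiple of the codimension is congruent to an integral combination of characters, modulo a power of $3$ much larger than $g$. Parseval's identity then forces it to be affine on the balanced classes. Finally, we extrapolate $3$-adically to the origin of the lattice. This point lies outside the triangle and corresponds to $1-g$ copies of a rotating $2$-sphere. The rotation extends to a circle action, so the value at the origin is determined by rational Pontryagin classes.

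Several ingredients have earlier sources. Chen and Lanier \cite{CL} also reduce the problem to torsion elements by the theorem of Lanier and Margalit. Madsen and Tillmann \cite{MT} and Galatius, Madsen and Tillmann \cite{GMT} compared cyclic branched covers with circle actions $p$-adically in order to study the stable mapping class group. See also Randal-Williams \cite{RW} for characteristic classes of cyclic actions in terms of fixed point data. The detection of fixed dimensions by cannibalistic classes goes back, for linear actions, to Atiyah and Tall \cite{AT}.

In Section \ref{prelim}, we collect the facts about $\Mod(S_g)$ and carry out the first step. In Section \ref{ktheory}, we prove two general results on Euclidean bundles over lens spaces; see Theorems \ref{detect} and \ref{character}. Section \ref{triangle} contains the Fourier argument and the extrapolation, stated for an abstract function on the triangle. In Section \ref{proofs}, we deduce the four theorems above.

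\section{Mapping Class Group Preliminaries}\label{prelim}

Throughout, $C=\Z/3$ is written additively, $\omega=e^{2\pi i/3}$, and $\Z_3$ denotes the $3$-adic integers. In this section $g\geq10$. The group $\Mod(S_g)$ is perfect \cite[Theorem 5.2]{Primer}, so its actions on $\R^d$ preserve orientation.

\subsection{Elements of order three}

\begin{theorem}[Lanier and Margalit, Theorem 1.1, \cite{LM}]\label{normal}
Every nontrivial periodic element of $\Mod(S_g)$ other than a hyperelliptic involution has normal closure $\Mod(S_g)$.
\end{theorem}

For $a=(a_1,a_2)\in\Z^2$ put $|a|=a_1+a_2$. Define
\begin{equation}\label{TL}
\cT=\Big\{a\in\Z^2 : a_1,a_2\geq\frac{g-1}{3},\ |a|\leq g\Big\},\qquad
\Lambda=\{a\in\Z^2: a_1\equiv a_2 \bmod 3\}.
\end{equation}
By Nielsen's classification \cite{Ni}, conjugacy classes of elements of order $3$ in $\Mod(S_g)$ correspond to triples $(h,r_1,r_2)$ of nonnegative integers with $r_1\equiv r_2\pmod3$ and $r_1+r_2=g+2-3h$. These triples are exactly
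\[
h=g-|a|,\qquad r_u=1-g+3a_u\qquad(a\in\cT).
\]
We write $\sigma_a$ for an element of the corresponding class, and $\Sigma_a$ for $S_g$ with the corresponding action of $C$. Then $\sigma_a$ is balanced if and only if $a\in\Lambda$. Exchanging $a_1$ and $a_2$ replaces the class of $\sigma_a$ by that of its inverse.

\subsection{The Madsen--Weiss theorem}

Let $X=\Omega^\infty_0MTSO(2)$ be the base component of the Madsen--Tillmann infinite loop space. A smooth bundle $E$ of closed oriented surfaces over a connected complex $P$, possibly with disconnected fiber, has a Pontryagin--Thom class. Subtracting the class of the trivial bundle with the same fiber gives an element $\alpha(E)$ of the abelian group $[P,X]$.

We use three properties which follow from the bordism description of this group \cite[Section 1]{MW}. The class $\alpha$ is natural under pullback. It is additive under fiberwise disjoint union. Finally, $\alpha(E)=\alpha(E')$ if there is a bundle of oriented cobordisms from $E$ to $E'$ with a nowhere zero vertical vector field pointing inward along $E$ and outward along $E'$.

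The following is the theorem of Madsen and Weiss \cite{MW} together with Harer stability, in the range due to Boldsen and Randal-Williams; see \cite[Theorems 1.1 and 1.2]{Wahl}.

\begin{theorem}\label{MWthm}
The space $X$ is simply connected, and the map $\alpha\colon B\Mod(S_g)\to X$ given by the universal surface bundle is an isomorphism on $H_j(-;\Z)$ for $j\leq(2g-2)/3$. If $Y\subset S_g$ has genus $h$ and one boundary component, then $\Mod(Y)\to\Mod(S_g)$ is an isomorphism on $H_j(-;\Z)$ for $j\leq(2h-2)/3$.
\end{theorem}

By a \textit{stable bundle} we mean a stable isomorphism class of oriented topological $\R^d$-bundles. Over finite complexes these are classified by the simply connected space $B\mathrm{STop}$.

\begin{lemma}\label{transport}
Let $\rho$ be an action of $\Mod(S_g)$ on $\R^d$. To every connected finite complex $P$ of dimension at most $g/2$ and every $f\in[P,X]$ one can assign a stable bundle $\xi(f)$ over $P$ such that:
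\begin{enumerate}
\item $\xi(j^*f)=j^*\xi(f)$ for every map $j$ between such complexes;
\item $\xi(\alpha\circ\phi)=\phi^*\xi_\rho$ for every map $\phi\colon P\to B\Mod(S_g)$;
\item if $p_i(\rho)=0$, then $p_i(\xi(f))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the plus construction of $B\Mod(S_g)$. It is simply connected and has the same homology as $B\Mod(S_g)$. Since $X$ and $B\mathrm{STop}$ are simply connected, both $\alpha$ and the classifying map of $\xi_\rho$ extend over $M$. By Theorem \ref{MWthm} and Whitehead's theorem, $M\to X$ is $(\lfloor g/2\rfloor+1)$-connected. Hence $[P,M]\to[P,X]$ is a bijection. Lift $f$ to $M$ and compose with $M\to B\mathrm{STop}$ to define $\xi(f)$. Uniqueness of the lift gives (1) and (2), and (3) holds because $H^*(M;\Q)=H^*(\Mod(S_g);\Q)$.
\end{proof}

\subsection{Adding actions on surfaces}

If $C$ acts smoothly on a closed oriented surface $\Sigma$, we write $[\Sigma]$ for the class $\alpha(EC\times_C\Sigma)$, restricted to a given finite skeleton of $BC$. The next lemma is an equivariant form of an argument of Reinhart \cite{Re}.

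\begin{lemma}\label{cobordism}
Let $C$ act on closed oriented surfaces $\Sigma$ and $\Sigma'$ with finitely many fixed points. If the two surfaces have the same Euler characteristic and the same numbers $r_1,r_2$, then $[\Sigma]=[\Sigma']$.
\end{lemma}

\begin{proof}
Let $U\subset\Sigma$ and $U'\subset\Sigma'$ be unions of small invariant closed discs about the fixed points. By assumption we can identify $U$ with $U'$, preserving the action and the orientation. Remove their interiors and join the remaining surfaces by $\partial U\times[0,1]$. The result is a closed oriented surface with a free action of $C$. Since $\Omega_2^{SO}(BC)=H_2(C;\Z)=0$, it bounds a compact oriented free $C$-manifold $W_0$, and we may take $W_0/C$ connected. Then $W=W_0\cup(U\times[0,1])$ is an equivariant cobordism from $\Sigma$ to $\Sigma'$.

Near $\partial W\cup(U\times[0,1])$ choose an invariant nowhere zero vector field which is $\partial/\partial t$ on $U\times[0,1]$, points inward along $\Sigma$, and points outward along $\Sigma'$. Extend it generically over $W_0/C$ and lift it to $W$. By the Poincar\'e--Hopf theorem its total index is
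\[
\chi(W)-\chi(\Sigma)=\tfrac12\big(\chi(\Sigma')-\chi(\Sigma)\big)=0 .
\]
This is three times the total index in the connected manifold $W_0/C$, so the zeros can be cancelled there. We obtain an invariant nowhere zero vector field on $W$, and $EC\times_CW$ is the required bundle of cobordisms.
\end{proof}

Let $O$ be the $2$-sphere with a rotation of order $3$, so that $(r_1,r_2)=(1,1)$. For $u=1,2$ let $T_u$ be the torus $\mathbb{C}/\Z[\omega]$, with $1\in C$ acting by $\omega^u$. For $T_1$ and $T_2$ the pair $(r_1,r_2)$ is $(3,0)$ and $(0,3)$ respectively. For every $a\in\Z^2$ define
\begin{equation}\label{fa}
f_a=(1-g)[O]+a_1[T_1]+a_2[T_2].
\end{equation}

\begin{lemma}\label{affineclass}
If $a\in\cT$, then $[\Sigma_a]=f_a$.
\end{lemma}

\begin{proof}
Compare the disjoint union of $\Sigma_a$ and $g-1$ copies of $O$ with the disjoint union of $a_1$ copies of $T_1$ and $a_2$ copies of $T_2$. Both have Euler characteristic $0$ and $r_u=3a_u$, so Lemma \ref{cobordism} applies.
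\end{proof}

\section{Fixed Sets and \texorpdfstring{$K$}{K}-Theory}\label{ktheory}

In this section, we show how to read the codimension of a fixed set from a bundle over a skeleton of $BC$. The precision is exponential in the dimension of the skeleton.

For a finite complex $P$ let $K^*(P)$ be complex $K$-theory tensored with $\Z_3$, and put $K(P)=K^0(P)$. For $V=C^k$ let $R(V)$ be the complex representation ring tensored with $\Z_3$. We regard its elements as functions $V\to\Z_3[\omega]$. Evaluation at $1\in C$ identifies the augmentation ideal $I\subset R(C)$ with $(1-\omega)\Z_3[\omega]$, so $I^{2s+1}=3^sI$.

Let $P_s$ be the $4s$-skeleton of the infinite lens space $BC$. The computation of the $K$-theory of lens spaces \cite[Section 2.7]{At} gives
\[
K(P_s)=R(C)/3^sI,\qquad K^1(P_s)=0,
\]
and the skeleton filtration of $K(P_s)$ is the filtration by powers of $I$. The norm $N(r)=r(1)r(-1)\in\Z_3$ induces a multiplicative map $N\colon K(P_s)\to\Z/3^s$.

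\begin{theorem}[Sullivan, Chapter 6, \cite{Su}; see also Chapter 5, \cite{MM}]\label{sullivan}
An oriented topological $\R^d$-bundle $\xi$ over a finite complex, with $8\mid d$, has a Thom class $\Delta(\xi)$ in $KO[1/2]$-theory which is natural and compatible with adding trivial bundles. The Chern character of its complexification is the ordinary Thom class multiplied by a universal series in the rational Pontryagin classes of $\xi$ with constant term $1$.
\end{theorem}

We regard $\Delta(\xi)$ as a class in $K$-theory and define $\theta(\xi)\in K(P)$ by means of the Adams operation $\psi^2$:
\[
\psi^2\Delta(\xi)=2^{d/2}\,\theta(\xi)\,\Delta(\xi).
\]
The class $\theta(\xi)$ has virtual rank $1$, is natural, and depends only on the stable bundle $\xi$. If all rational Pontryagin classes of $\xi$ vanish, then $\theta(\xi)$ has Chern character $1$.

\begin{definition}
Let $\xi$ be a stable bundle over $P_s$. Then $N(\theta(\xi))\equiv1\pmod3$, and the units of $\Z/3^s$ congruent to $1$ modulo $3$ form a cyclic group of order $3^{s-1}$ generated by $4$. We define $\ell(\xi)\in\Z/3^{s-1}$ by
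\[
N(\theta(\xi))=4^{-\ell(\xi)}.
\]
\end{definition}

Let $C$ act on $\R^d$ by homeomorphisms, and let $F$ be its fixed set in $\Sph^d=\R^d\cup\{\infty\}$. By Smith theory \cite[III.7]{Br}, $F$ has the mod $3$ \v Cech cohomology of $\Sph^{d-2m}$ for an integer $0\leq m\leq d/2$. We call $2m$ the \textit{codimension} of the fixed set. A proper closed subset of $\Sph^d$ has no cohomology in degree $d$, so $m=0$ only for the trivial action.

\begin{theorem}\label{detect}
Let $C$ act on $\R^d$ with fixed set of codimension $2m$, and let $\xi_s$ be the restriction of $EC\times_C\R^d$ to $P_s$. Then $\ell(\xi_s)\equiv m\pmod{3^{s-1}}$ for every $s\geq1$.
\end{theorem}

\begin{proof}
The statement is clear for the trivial action, so let $m>0$. After multiplying by a Euclidean space with trivial action, we may assume that $8\mid d$.

The set $F$ may be wild, but it is a finite-dimensional compact metric space with finite mod $3$ cohomology. For such spaces we use \v Cech cohomology and $K$-theory with coefficients in $\Z_3$, defined as the inverse limits of the finite groups with coefficients in $\Z/3^t$. The Atiyah--Hirzebruch spectral sequence is available by continuity, and $\psi^2$ acts on its quotient of filtration $2j$ by $2^j$. It shows that $\widetilde K^1(F)=0$ and that $\widetilde K(F)$ is free over $\Z_3$ on a class $v$ of filtration $d-2m$, with $\psi^2v=2^{d/2-m}v$. Induction on the cells of $P_s$ gives $\widetilde K((P_s)_+\wedge F)=K(P_s)\,v$.

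The Thom space of $\xi_s$ contains $(P_s)_+\wedge F$. Write the restriction of $\Delta(\xi_s)$ as $e_sv$. The classes $e_s$ and $\theta(\xi_s)$ are compatible as $s$ varies, so they define elements $e,\theta\in\varprojlim K(P_s)=R(C)$. Restricting the equation that defines $\theta$ gives
\[
2^m\,\theta\, e=\psi^2e .
\]
Since $(\psi^2e)(\pm1)=e(\mp1)$, taking norms yields $4^mN(\theta)N(e)=N(e)$ in $\Z_3$. It remains to prove that $N(e)\neq0$.

The class $\Delta(\xi_s)$ has filtration $d$, and its leading term is the ordinary Thom class. Taking $s$ large, we see that $e\in I^m$, and that its image in $I^m/I^{m+1}=H^{2m}(BC;\Z_3)$ is given by the restriction of the ordinary Thom class to $BC_+\wedge F$. The mod $3$ Thom class freely generates the Borel cohomology $H_C^*(\Sph^d,\infty;\Z/3)$ over $H^*(BC;\Z/3)$. By the localization theorem \cite[VII.1]{Br}, restriction to $(F,\infty)$ is an isomorphism in high degrees. So the Thom class restricts nontrivially, and $e$ is a nonzero element of $I$. Therefore $e(\pm1)\neq0$, and $N(\theta)=4^{-m}$.
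\end{proof}

Next we study how $\ell$ varies over the cyclic subgroups of $C^k$. The $K$-theory of a product of the spaces $P_s$ contains classes which do not come from representations. We remove them by restricting from the larger product
\[
Q_{k,s}=P_{ks}\times P_{(k-1)s}\times\dots\times P_s\ \supset\ (P_s)^k,\qquad \dim Q_{k,s}=2sk(k+1).
\]

\begin{lemma}\label{kunneth}
The restriction to $(P_s)^k$ of any class in $K(Q_{k,s})$ lies in the image of $R(C^k)$.
\end{lemma}

\begin{proof}
For finite complexes $P$ and $Q$ there is a natural exact sequence
\[
0\to K^*(P)\otimes K^*(Q)\to K^*(P\times Q)\to\Tor(K^*(P),K^*(Q))\to0,
\]
and it splits, though not naturally; see \cite{Boe} or \cite[Theorem 23.1.3]{Bl}. By the splitting and induction, the torsion of $K^*(Q_{k,s})$ is killed by $3^{ks}$.

We argue by induction on $k$, the case $k=1$ being clear. Put $Q=Q_{k-1,s}$ and restrict from $P_{ks}\times Q$ to $P_s\times Q$. On the $\Tor$ terms this is the map
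\[
I\otimes K^*(Q)[3^{ks}]\longrightarrow I\otimes K^*(Q)[3^s]
\]
given by multiplication by $3^{(k-1)s}$, where $[t]$ denotes the subgroup killed by $t$. This map is zero. Hence the restricted class lies in $K(P_s)\otimes K(Q)$. The first factor is a quotient of $R(C)$, and the induction hypothesis applies to the second.
\end{proof}

For $x\in C^k$ let $j_x\colon P_s\to(P_s)^{k+1}\subset Q_{k+1,s}$ be the map induced by the homomorphism $C\to C\times C^k$ with $1\mapsto(1,x)$, made cellular in each coordinate.

\begin{theorem}\label{character}
Let $\eta$ be a stable bundle over $Q_{k+1,s}$. Then there are coefficients $c_y\in\Z_3[\omega]$, indexed by $y\in C^k$, such that
\[
9\,\ell(j_x^*\eta)\equiv\sum_{y\in C^k}c_y\,\omega^{x\cdot y}\pmod{3^s}\qquad\text{for all }x\in C^k.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{kunneth}, the restriction of $\theta(\eta)$ to $(P_s)^{k+1}$ is the image of some $r\in R(C^{k+1})$ with $r(0)=1$. Define $t\in R(C^{k+1})$ by $t(z)=r(z)r(-z)$. By naturality of $\theta$,
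\[
t(1,x)\equiv4^{-\ell(j_x^*\eta)}\pmod{3^s}.
\]
The cube of every linear character of $C^{k+1}$ is trivial, so $t^3\equiv t(0)^3=1$ modulo $3R(C^{k+1})$. Hence the series for $\lambda=\log(t^3)$ converges in $R(C^{k+1})$. The $3$-adic logarithm is an isometry on $1+3\Z_3$, so
\[
\lambda(1,x)\equiv-3\,\ell(j_x^*\eta)\log4\pmod{3^s}.
\]
The number $-3/\log 4$ is a unit of $\Z_3$. Multiply by it and expand $\lambda$ in linear characters.
\end{proof}

\section{Bounded Functions on the Triangle}\label{triangle}

In this section, we show that a small integer-valued function which satisfies the congruences of Theorem \ref{character} is affine on $\Lambda$. From now on $g\geq10^9$, and we fix
\[
b=2\lceil3\log_3g\rceil+4,\qquad k=3b,\qquad D=\frac{g^2}{20000},\qquad L=\Big\lfloor\frac{g}{20}\Big\rfloor .
\]
With $\log g$ denoting the natural logarithm, these numbers satisfy
\begin{equation}\label{sizes}
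k\leq20\log g,\qquad 2k(k+1)(k+2)\leq\frac g2,\qquad 3^{b/2-2}\geq g^3,\qquad \Big(\frac{g}{50b}\Big)^3>D .
\end{equation}
For a vector $x$ with entries in $C$, let $\nu(x)\in\Z^2$ record the number of entries equal to $1$ and the number equal to $2$. Recall $\cT$ and $\Lambda$ from \eqref{TL}.

\begin{theorem}\label{affine}
Let $\ell\colon\Z^2\to\Z/3^{k-1}$ and $m\colon\cT\to\Z$ be functions such that:
\begin{enumerate}
\item for every $a\in\Z^2$ there are $c_y\in\Z_3[\omega]$, $y\in C^k$, with
\[
9\,\ell(a+\nu(x))\equiv\sum_yc_y\,\omega^{x\cdot y}\pmod{3^k}\qquad\text{for all }x\in C^k;
\]
\item $m\equiv\ell\pmod{3^{k-1}}$ on $\cT$;
\item $0\leq m\leq D$ and $m(a_1,a_2)=m(a_2,a_1)$.
\end{enumerate}
Then there are integers $A,B$ with $m(a)=A|a|+B$ on $\cT\cap\Lambda$. If $\ell(0,0)=0$, then $B=0$.
\end{theorem}

We first prove two lemmas. Write $\partial_v\phi(a)=\phi(a+v)-\phi(a)$. Divide the $k$ coordinates of $C^k$ into $b$ blocks of three. Let $z$ be one of $(1,1,1)$, $(2,2,2)$, $(1,2,0)$, so that $v=\nu(z)$ is $(3,0)$, $(0,3)$, $(1,1)$ respectively. Let $z_j\in C^k$ be equal to $z$ in the $j$-th block and zero elsewhere. Then $\nu(\sum_{j\in J}z_j)=(\#J)\,v$ for every set $J$ of blocks. Expanding the product on the right, we get the implication
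\begin{equation}\label{product}
\phi(a+\nu(x))=\sum_yc_y\,\omega^{x\cdot y}\ \text{ for all }x
\quad\Longrightarrow\quad
\partial_v^b\phi(a)=\sum_yc_y\prod_{j=1}^b(\omega^{z_j\cdot y}-1).
\end{equation}
The same implication holds for congruences.

\begin{lemma}\label{differences}
Under the hypotheses of Theorem \ref{affine}, let $a\in\cT$ with $|a|+k\leq g$. Then $\partial_v^bm(a)=0$ for $v=(3,0)$, $(0,3)$ and $(1,1)$.
\end{lemma}

\begin{proof}
All the points $a+\nu(x)$ lie in $\cT$. Consider the complex Fourier expansion
\[
9\,m(a+\nu(x))=\sum_y\widehat m_y\,\omega^{x\cdot y},\qquad
\widehat m_y=3^{-k}\sum_x9\,m(a+\nu(x))\,\omega^{-x\cdot y}.
\]
The last sum lies in $\Z[\omega]$. By (1), (2) and orthogonality of characters, it is divisible by $3^k$. So $\widehat m_y\in\Z[\omega]$, and every nonzero $\widehat m_y$ has absolute value at least $1$. By Parseval's identity and \eqref{sizes},
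\[
\sum_y|\widehat m_y|^2\leq81D^2<3^b .
\]
Moreover, $\widehat m_y$ is unchanged when the coordinates of $y$ are permuted. If $y$ is nonconstant on every block, then permutations within the blocks give at least $3^b$ distinct vectors, so $\widehat m_y=0$. If $y$ is constant on the $j$-th block, then $z_j\cdot y=0$, because the entries of $z$ sum to zero in $C$. Thus every term on the right side of \eqref{product} vanishes.
\end{proof}

\begin{lemma}\label{line}
Let $L'\geq L$. If $\phi\colon\{0,\dots,L'\}\to\Z\cap[0,D]$ has vanishing $b$-th differences, then $\phi$ is affine.
\end{lemma}

\begin{proof}
The function $\phi$ is a polynomial of some degree $e<b$. Suppose that $e\geq2$. Its $e$-th difference is a nonzero integer constant. So its $e$-th difference with step $t=\lfloor L/e\rfloor$ has absolute value at least $t^e$. It also has absolute value at most $2^{e-1}D$, and hence $D\geq2(t/2)^e$. For $e=2$ we have $t\geq g/50$, which gives $D\geq g^2/5000$. For $e\geq3$ we have $t/2\geq g/(50b)\geq1$, which gives $D\geq(g/(50b))^3$. Both inequalities are false.
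\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
By Lemmas \ref{differences} and \ref{line}, the function $m$ is affine on every progression in $\cT$ with step $(3,0)$ or $(0,3)$ and at least $L+1$ terms. It is also affine on the diagonal segment
\[
J=\{(j,j): (g-1)/3\leq j\leq(g-b)/2\}.
\]

Fix a coset of $3\Z^2$. Its points in the square $(g-1)/3\leq a_1,a_2\leq g/2$ form a rectangular grid inside $\cT$, with at least $L+1$ points in each row and column. In the grid coordinates $(p,q)$, the function $m$ is affine in each variable. It is therefore an affine function plus $\varepsilon pq$ for some integer $\varepsilon$. The alternating sum over the four corners gives $|\varepsilon|L^2\leq2D$, so $\varepsilon=0$. Every point of $\cT$ has a coordinate at most $g/2$. So every point of $\cT$ in the coset lies on a progression in $\cT$ which extends a row or column of the grid. Hence $m$ is affine on the intersection of $\cT$ with the coset.

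The lattice $\Lambda$ is the union of the cosets $(i,i)+3\Z^2$ for $i=0,1,2$. Each is invariant under exchanging the coordinates, so by (3) we have $m(a)=A_i|a|+B_i$ on the $i$-th one. Since $m$ is affine on $J$, which meets each of these cosets in at least two points, the pairs $(A_i,B_i)$ are all equal to one pair $(A,B)$. Differences along $(1,1)$ and $(3,0)$ show that $2A$ and $3A$ are integers of absolute value at most $D$. Thus $A$ and $B$ are integers, and $|B|\leq(g+1)D<g^3$.

Finally, apply \eqref{product} to the congruence (1), with $v=(1,1)$. Each product is divisible by $(1-\omega)^b$, which is a unit times $3^{b/2}$. Hence $\partial^b_{(1,1)}\ell\equiv0\pmod{3^{b/2-2}}$ on all of $\Z^2$. So the function
\[
\Z\to\Z/3^{b/2-2},\qquad j\mapsto\ell(j,j)-2Aj-B
\]
has vanishing $b$-th differences. It vanishes when $(j,j)\in J$, and in particular at $b$ consecutive integers. Therefore it vanishes identically, and $B\equiv\ell(0,0)\pmod{3^{b/2-2}}$. If $\ell(0,0)=0$, then $|B|<g^3$ and \eqref{sizes} give $B=0$.
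\end{proof}

\section{Actions of \texorpdfstring{$\Mod(S_g)$}{Mod(Sg)} on Spheres}\label{proofs}

We now apply the results above to an action of $\Mod(S_g)$. We keep the constants of Section \ref{triangle} and take $s=k$ in Section \ref{ktheory}.

\begin{proof}[Proof of Theorem \ref{formula}]
For $a\in\cT$ let $2m(a)$ be the codimension of the fixed set of $\rho(\sigma_a)$. For $a\in\Z^2$, regard the class $f_a$ of \eqref{fa} as an element of $[P_k,X]$, and put
\[
\ell(a)=\ell(\xi(f_a))\in\Z/3^{k-1},
\]
where $\xi(f_a)$ is given by Lemma \ref{transport}. We check the hypotheses of Theorem \ref{affine}.

Hypothesis (3) holds because $m\leq d/2\leq D$ and because an element and its inverse have the same fixed set. If $a\in\cT$, then by Lemmas \ref{affineclass} and \ref{transport}(2), $\xi(f_a)$ is the stable bundle over $P_k$ associated with the action of $\sigma_a$ on $\R^d$. So Theorem \ref{detect} gives hypothesis (2).

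For hypothesis (1), fix $a\in\Z^2$. Let $\pi_0,\dots,\pi_k$ be the projections of $Q_{k+1,k}$ onto its factors, which are skeleta of $BC$. Consider
\[
f=\pi_0^*f_a+\sum_{i=1}^k\pi_i^*[T_1]\ \in\ [Q_{k+1,k},X].
\]
By \eqref{sizes} we have $\dim Q_{k+1,k}\leq g/2$, so $\xi(f)$ is defined. Multiplication by $0$, $1$, $2$ on $C$ pulls $[T_1]$ back to $0$, $[T_1]$, $[T_2]$ respectively. Hence $j_x^*f=f_{a+\nu(x)}$, and $j_x^*\xi(f)=\xi(f_{a+\nu(x)})$. Theorem \ref{character}, applied to $\xi(f)$, gives (1).

By Theorem \ref{affine} we have $m(a)=A|a|+B$ on $\cT\cap\Lambda$. Since $|a|=g-h(\sigma_a)$, this is the stated formula.

Suppose now that $p_i(\rho)=0$ for $1\leq i\leq20\log g$, and hence for $1\leq i\leq k$. The action of $C$ on $O$ extends to the circle. Let $E$ be the associated $2$-sphere bundle over $\CP^{2k}$, and let $\eta=\xi((1-g)\alpha(E))$. The map $BC\to\CP^\infty$ can be chosen to carry $P_k$ into $\CP^{2k}$, and then $\xi(f_{(0,0)})$ is the pullback of $\eta$. The classes $p_i(\eta)$ vanish for $i\leq k$ by Lemma \ref{transport}(3), and for $i>k$ by dimension. So $\theta(\eta)$ has Chern character $1$. Since $K(\CP^{2k})$ is torsion-free, $\theta(\eta)=1$. Thus $\ell(0,0)=0$, and Theorem \ref{affine} gives $B=0$.
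\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $d=n+1<2g$, and extend $\rho$ radially to $\R^d$. Choose $a_1\equiv2g\pmod 3$ with $(g-1)/3\leq a_1<(g-1)/3+3$, and put $a_2=g-a_1$. Then $a\in\cT\cap\Lambda$ and $h(\sigma_a)=0$. By Theorem \ref{formula}, the fixed set of $\rho(\sigma_a)$ has codimension $2Ag$ for an integer $A$. Since $0\leq2Ag\leq d<2g$, the codimension is zero, so $\rho(\sigma_a)$ is the identity. By Theorem \ref{normal}, $\rho$ is trivial, a contradiction.
\end{proof}

For an action $\rho$ of a group $H$ on $\Sph^n$, let $\pi\colon EH\times_H\Sph^n\to BH$ be the associated sphere bundle and let $\tau$ be its vertical tangent microbundle. The vertical tangent microbundle of $\xi_\rho$ is pulled back from the zero section, where it is $\xi_\rho$. Restricting to the unit sphere gives
\begin{equation}\label{vertical}
\tau\oplus\R\cong\pi^*\xi_\rho .
\end{equation}
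The next lemma is a standard application of Chern--Weil theory along the leaves of a foliation.

\begin{lemma}\label{measure}
Let $\rho$ be an action of a countable group $H$ on $\Sph^n$ by $C^1$ diffeomorphisms which preserves a Borel probability measure $\mu$. Then $p_i(\rho)=0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
By Thom's theorem, $H_{4i}(H;\Q)$ is spanned by the images of closed connected oriented smooth $4i$-manifolds $M$ under maps $M\to BH$. Fix such a map, and let $\beta$ be a smooth form on $M$ representing the pullback of $p_i(\rho)$. We must show that $\int_M\beta=0$.

Let $\pi\colon Z=\widetilde M\times_{\pi_1M}\Sph^n\to M$. The space $Z$ is compact, it is foliated by smooth leaves covering $M$, and $\mu$ is an invariant transverse measure. Let $H^*_{\mathrm{leaf}}(Z)$ be the cohomology of the complex of leafwise smooth, transversely continuous forms along the leaves. There is a natural map $H^*(Z;\R)\to H^*_{\mathrm{leaf}}(Z)$. It sends $\pi^*[\beta]$ to the class of $\pi^*\beta$, and it sends the Pontryagin classes of a leafwise smooth vector bundle to the Chern--Weil classes of any leafwise connection \cite[Chapters III and V]{MS}.

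The vector bundle $\tau=\widetilde M\times_{\pi_1M}T\Sph^n$ is flat along the leaves. By \eqref{vertical} we have $p_i(\tau)=\pi^*[\beta]$, so $\pi^*\beta$ is leafwise exact. Integration along the leaves and against $\mu$ vanishes on leafwise exact forms \cite[Chapter IV]{MS}. Its value on $\pi^*\beta$ is $\mu(\Sph^n)\int_M\beta$, so $\int_M\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $\rho$ be the action and let $h\geq130\log g$ be the genus of $Y$. By Lemma \ref{measure}, each $p_i(\rho)$ restricts to zero on $\Mod(Y)$. If $i\leq20\log g$, then $4i\leq(2h-2)/3$, so $p_i(\rho)=0$ by Theorem \ref{MWthm}. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{wang}
The symplectic action has vanishing rational Pontryagin classes, since it comes from a flat vector bundle. Wang's faithful action maps equivariantly onto it by a map whose fibers are points and closed balls \cite[Theorem 5.1]{Wang}. This map is cell-like and $2g-1\geq5$, so by Siebenmann's theorem \cite{Si} its mapping cylinder is homeomorphic to $\Sph^{2g-1}\times[0,1]$. The group acts on the mapping cylinder, so the vertical tangent microbundles at the two ends are stably isomorphic. Since $\pi^*$ is injective in degrees below $2g-1$, it follows from \eqref{vertical} that Wang's action has $p_i=0$ for $0<4i<2g-1$. Thus it satisfies the hypothesis of Theorem \ref{main}.
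\end{remark}

\begin{proof}[Proof of Theorem \ref{free}]
An element $\sigma$ with $h(\sigma)=0$ fixes no nonzero vector of $H_1(S_g;\R)$. So if $n+1=2gA$, the action on the rays of $H_1(S_g;\R)^A$ has the required property.

Conversely, take such an action and extend it radially to $\R^d$, where $d=n+1$. Put $r=(g+2)/3$, and write $r=s_1+s_2$ with $s_1,s_2\geq0$ and $s_1\equiv s_2\pmod3$. Let $V=\langle u,v\rangle\cong(\Z/3)^2$. Form the connected $V$-cover of the $2$-sphere which has $s_1$ branch points with monodromy $u$, $s_2$ with monodromy $u^{-1}$, and two more with monodromies $v$ and $v^{-1}$. Its Euler characteristic is $18-6(r+2)=2-2g$, so we obtain $V\subset\Mod(S_g)$.

For $u$ we have $\{r_1,r_2\}=\{3s_1,3s_2\}$, and for $v$ we have $r_1=r_2=3$. The elements $uv$ and $uv^2$ act freely on $S_g$. So these four elements are balanced, and their quotient genera are
\[
0,\qquad\frac{g-4}{3},\qquad\frac{g+2}{3},\qquad\frac{g+2}{3},
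\]
which add up to $g$. By assumption, $u$ fixes only the origin of $\R^d$. Theorem \ref{formula} therefore gives $d=2Ag+2B$, and hence $\dim\Fix(\sigma)=2A\,h(\sigma)$ for each of the four elements $\sigma$. The Borel formula \cite[XIII.2.3]{Bo}, applied to $\R^d\cup\{\infty\}$, states that
\[
d-\dim\Fix(V)=\sum_{V'}\big(\dim\Fix(V')-\dim\Fix(V)\big),
\]
where $V'$ runs over the four subgroups of order $3$. Since $\dim\Fix(V)=0$, we get $d=2Ag$.
\end{proof}

\end{document}
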